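\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pb}{Problem}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}
\title{\bf Spectral extrema of fan-free graphs with fixed size:\\ a short proof with a quadratic threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Brualdi--Hoffman--Tur\'an-type problem asks how large the spectral radius $\lambda(G)$ can be when $G$ has $m$ edges and avoids a given subgraph. Let $F_t=K_1\vee P_{t-1}$ be the fan graph. Li, Zhao and Zou proved that if $k\ge3$ and $m\ge\frac94k^6+6k^5+46k^4+56k^3+196k^2$, then every $F_{2k+2}$-free graph $G$ of size $m$ satisfies $\lambda(G)\le\frac{k-1+\sqrt{4m-k^2+1}}{2}$, and that only $K_k\vee(\frac mk-\frac{k-1}2)K_1$ attains the bound. We give a short, self-contained proof of this theorem. It uses no edge switching, no classification of path-free graphs and no stability theorem. The proof works for all $k\ge2$ and $m\ge900k^2$, and the order $k^2$ is best possible. The same range follows for friendship graphs and theta graphs.

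\vskip 0.2cm
\noindent{\bf Keywords:} Spectral radius; Fan graph; Friendship graph; Theta graph; $k$-core

\noindent{\bf AMS Subject Classification:} 05C50; 05C35
\end{abstract}

\section{\normalsize Introduction}
All graphs in this paper are finite and simple. The \emph{size} of a graph $G$ is its number of edges, and its \emph{spectral radius} $\lambda(G)$ is the largest eigenvalue of its adjacency matrix. We write $P_n$, $C_n$ and $K_n$ for the path, the cycle and the complete graph of order $n$, and $G\vee H$ for the join of $G$ and $H$. A graph is \emph{$H$-free} if none of its subgraphs is isomorphic to $H$. Isolated vertices affect neither the size nor the spectral radius, so we let $\mathcal G(m,H)$ be the family of $H$-free graphs of size $m$ without isolated vertices.

The question of maximizing the spectral radius for a given size was raised by Brualdi and Hoffman~\cite{BH} and answered by Rowlinson~\cite{Row}. Its version with a forbidden subgraph is the following.

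\begin{pb}[Brualdi--Hoffman--Tur\'an-type problem]\label{pb1}
Given $H$ and $m$, determine the maximum of $\lambda(G)$ over $G\in\mathcal G(m,H)$.
\end{pb}

The first results on Problem~\ref{pb1} are due to Nosal~\cite{Nos} for triangles and Nikiforov~\cite{Nik} for cliques. Zhai, Lin and Shu~\cite{ZLS} treated $C_5$ and $C_6$, and made a conjecture for longer cycles. Li, Zhai and Shu~\cite{LZS} introduced the $k$-core method and proved this conjecture, even for $C_{2k+1}$ and $C_{2k+2}$ with a chord between two vertices at distance two, when $k\ge3$ and $m\ge4(k^2+3k+1)^2$.

These chorded cycles are subgraphs of $F_{2k+2}$, where $F_t=K_1\vee P_{t-1}$ is the \emph{fan graph}. Yu, Li and Peng~\cite{YLP} conjectured that, for $k\ge2$ and large $m$, the same bound holds when only $F_{2k+1}$ or $F_{2k+2}$ is forbidden. The case of $F_5$ was settled in~\cite{YLP,ZW}, and that of $F_6$ by Gao and Li~\cite{GL} for $m\ge88$. Li, Zhao and Zou settled all remaining cases.

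\begin{thm}[\cite{LZZ}]\label{old}
Let $k\ge3$ and $m\ge\frac94k^6+6k^5+46k^4+56k^3+196k^2$. Every $G\in\mathcal G(m,F_{2k+2})$ satisfies $\lambda(G)\le\frac{k-1+\sqrt{4m-k^2+1}}{2}$, and equality holds exactly when $G\cong K_k\vee(\frac mk-\frac{k-1}2)K_1$.
\end{thm}

The proof in~\cite{LZZ} takes the $(k-1)$-core of the neighborhood of a vertex with largest Perron entry. It sorts the components of this core by order and circumference, and handles the resulting families by a long case analysis with edge switching.

Later work has treated other forbidden graphs for sufficiently large $m$. Li, Liu and Zhang~\cite{LLZ} developed an edge-spectral stability method for color-critical and almost-bipartite graphs. Their results cover theta graphs but not the fans in Theorem~\ref{old}. Yu, Geng and Li~\cite{YGL} applied stability to disjoint unions of odd wheels. They also report an extension of Theorem~\ref{old} to disjoint unions of fans, due to Gao, Li and Yu.

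Our aim is a short elementary proof of Theorem~\ref{old}. The argument gives the following stronger statement.

\begin{thm}\label{main}
Let $k\ge2$ and $m\ge900k^2$. Every $G\in\mathcal G(m,F_{2k+2})$ satisfies
\begin{equation}\label{bound}
\lambda(G)\le\frac{k-1+\sqrt{4m-k^2+1}}{2},
\end{equation}
and equality holds exactly when $G\cong K_k\vee(\frac mk-\frac{k-1}2)K_1$.
\end{thm}

The threshold in Theorem~\ref{old} equals $k^2(\frac32k^2+2k+14)^2$, which exceeds $(33k)^2$ for $k\ge3$. Hence Theorem~\ref{main} contains Theorem~\ref{old} for every $k\ge3$.

The \emph{friendship graph} is $F_{k,3}=K_1\vee kK_2$. The \emph{theta graph} $\theta_{1,p,q}$ consists of three internally disjoint paths of lengths $1,p,q$ with the same two ends. The next two corollaries lower the thresholds of the corresponding results in~\cite{LZS,LZZ} to order $k^2$. The bound for $F_{k,3}$ was conjectured for large $m$ by Li, Lu and Peng~\cite{LLP}.

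\begin{cor}\label{cor1}
Let $k\ge2$ and $m\ge900k^2$. The conclusion of Theorem~\ref{main} holds for every $G$ in $\mathcal G(m,F_{k,3})$ or $\mathcal G(m,F_{2k+1})$, and the extremal graph is $F_{k,3}$-free and $F_{2k+1}$-free.
\end{cor}

\begin{cor}\label{cor2}
Let $k\ge2$, $m\ge900k^2$, $q\ge p\ge2$ and $p+q\in\{2k+1,2k+2\}$. The conclusion of Theorem~\ref{main} holds for every $G\in\mathcal G(m,\theta_{1,p,q})$, and the extremal graph is $\theta_{1,p,q}$-free.
\end{cor}

Our starting point is that of~\cite{LZS,LZZ}. The identity~\eqref{id}, the function $\eta$ and its monotonicity under passing to a core come from Li, Zhai and Shu~\cite{LZS}; we reprove what we need. We then make two changes. First, we study the $k$-core of the neighborhood, where those papers study the $(k-1)$-core. The $k$-core has maximum degree below $2k$, and we only have to show that it is empty. Second, we keep the nonnegative error terms in the identity and in the passage to the core, and charge them to individual core vertices. The vertices with small charge have many common neighbors, so one greedy construction of a fan replaces the case analysis.

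\medskip
\noindent{\bf Organization.} Section~\ref{s2} contains the notation and three basic lemmas. Section~\ref{s3} shows that the $k$-core is empty. Theorem~\ref{main} and its corollaries are proved in Section~\ref{s4}, and Section~\ref{s5} discusses the threshold.

\section{\normalsize Preliminaries}\label{s2}
\noindent{\bf Notation.} For a vertex $v$ and a vertex set $U$ of a graph $G$, let $N(v)$ be the neighborhood of $v$, $N_U(v)=N(v)\cap U$ and $d_U(v)=|N_U(v)|$. The subgraph induced by $U$ is $G[U]$, and $e(U)$ is its size. For numbers $f_v$ indexed by vertices, we put $f(U)=\sum_{v\in U}f_v$.

The \emph{$j$-core} of a graph is the largest vertex set in which every vertex has at least $j$ neighbors. It is the set, possibly empty, that remains after repeatedly deleting vertices of degree less than $j$.

\medskip
\noindent{\bf Some basic lemmas.} Throughout, $k\ge2$. The first lemma is a classical consequence of an argument of Dirac~\cite{Dir}.

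\begin{lem}\label{dirac}
In a $P_{2k+1}$-free graph with minimum degree at least $k$, every component has at most $2k$ vertices.
\end{lem}
\begin{proof}
Let $v_1\cdots v_\ell$ be a longest path in a component, so that $\ell\le2k$. The sets $\{i:v_{i+1}\in N(v_1)\}$ and $\{i:v_i\in N(v_\ell)\}$ lie in $\{1,\dots,\ell-1\}$ and have at least $k$ elements each. A common element $i$ gives the cycle $v_1\cdots v_iv_\ell\cdots v_{i+1}v_1$. An edge leaving this cycle would give a longer path, so the component has $\ell$ vertices.
\end{proof}

The second lemma is a standard greedy embedding; compare~\cite[Lemma~2.6]{YGL}.

\begin{lem}\label{fan}
Let $z$ be a vertex of an $F_{2k+2}$-free graph and let $U\subseteq N(z)$. If $|N(z)\cap N(v)\cap N(v')|>2k$ for all $v,v'\in U$, then $|U|\le k-1$.
\end{lem}
\begin{proof}
Suppose that $v_1,\dots,v_k\in U$ are distinct, and put $v_0=v_1$ and $v_{k+1}=v_k$. For $i=0,\dots,k$ in turn, choose $y_i\in N(z)\cap N(v_i)\cap N(v_{i+1})$ different from the at most $2k$ vertices $v_1,\dots,v_k,y_0,\dots,y_{i-1}$. Then $z$ and the path $y_0v_1y_1\cdots v_ky_k$ form an $F_{2k+2}$, a contradiction.
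\end{proof}

From now on let $m\ge900k^2$, and let $\rho$ be the right-hand side of~\eqref{bound}. It is the larger root of $t^2-(k-1)t-m+\binom k2$. This polynomial is negative at $t=\sqrt m$, so $\rho>\sqrt m$. We fix a graph $G\in\mathcal G(m,F_{2k+2})$ with $\lambda=\lambda(G)\ge\rho$. Then
\begin{equation}\label{hyp}
\lambda>30k\qquad\text{and}\qquad m-\lambda^2+(k-1)\lambda\le\binom k2 .
\end{equation}

By the Perron--Frobenius theorem, $\lambda$ has a nonnegative eigenvector $x$ with largest entry $1$. Thus $\lambda x_v=x(N(v))$ for every vertex $v$. Let $u^*$ be \emph{any} vertex with $x_{u^*}=1$, and put
\[
R=N(u^*),\qquad S=V(G)\setminus R .
\]
Note that $u^*\in S$, that $x(R)=\lambda$, and that $x_v\ge1/\lambda>0$ for $v\in R$. For an integer $j\ge0$ and a set $L\subseteq R$, define
\[
\eta_j(L)=\sum_{v\in L}(d_L(v)-j)x_v-e(L),\qquad
\sigma=e(S)+\sum_{w\in S}d_R(w)(1-x_w)\ge0 .
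\]
We have $\lambda^2=\sum_{v\in R}\lambda x_v=\sum_{w\in V(G)}d_R(w)x_w$ and $m=e(R)+e(S)+\sum_{w\in S}d_R(w)$. Therefore
\begin{equation}\label{id}
m-\lambda^2+j\lambda=\sigma-\eta_j(R).
\end{equation}

The third lemma is the monotonicity of $\eta$ from~\cite{LZS}, with its error term retained.

\begin{lem}\label{peel}
If $L$ is the $j$-core or the $(j+1)$-core of $G[R]$, then
\[
\eta_j(R)\le\eta_j(L)-\sum_{v\in L}d_{R\setminus L}(v)(1-x_v).
\]
The inequality is strict if $L$ is the $j$-core and $L\ne R$.
\end{lem}
\begin{proof}
For $y\in U\subseteq R$, the definition gives
\[
\eta_j(U\setminus\{y\})-\eta_j(U)=(j-d_U(y))x_y+\sum_{v\in N_U(y)}(1-x_v).
\]
Add these identities over the deletions that lead from $R$ to $L$. The first term on the right is nonnegative at each step, and positive if we are forming the $j$-core. The other terms are nonnegative, and for $v\in L$ the term $1-x_v$ occurs $d_{R\setminus L}(v)$ times.
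\end{proof}

\section{\normalsize Characterizing the $k$-core of $G[R]$}\label{s3}
We first distribute $\sigma$ among the vertices of $R$, and then use this to rule out a nonempty $k$-core.

\subsection{\normalsize Lower bound on $\sigma$}
Let
\[
T=\{w\in S: x(N_R(w))\ge\lambda/2\},\qquad
\varepsilon_v=|T\setminus N(v)|+|N_S(v)\setminus T|\quad(v\in R).
\]
Thus $\varepsilon_v$ measures how far $N_S(v)$ is from $T$. Majority rules of this kind are common in stability arguments. A related estimate of Li, Liu and Ning~\cite{LLN} bounds the edit distance from a bipartite graph to a complete bipartite graph by $3(m-\lambda^2)$.

\begin{lem}\label{sigma}
$\sigma\ge\frac12\sum_{v\in R}\varepsilon_vx_v$.
\end{lem}
\begin{proof}
For $w\in S$, put $a_w=x(N_R(w))$ and $b_w=x(R\setminus N(w))=\lambda-a_w$. From $\lambda x_w\le a_w+d_S(w)$ we get $d_S(w)+\lambda(1-x_w)\ge b_w$. Since $d_R(w)\ge a_w$, it follows that
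\[
\frac12d_S(w)+d_R(w)(1-x_w)\ge\min\Big\{\frac12,\frac{a_w}{\lambda}\Big\}\,b_w .
\]
If $w\in T$, the right-hand side is $b_w/2$. If $w\notin T$, it is $a_wb_w/\lambda\ge a_w/2$. Summing over $w\in S$ gives
\[
2\sigma\ge\sum_{w\in T}b_w+\sum_{w\in S\setminus T}a_w=\sum_{v\in R}\varepsilon_vx_v.\qedhere
\]
\end{proof}

\subsection{\normalsize On the emptiness of the $k$-core}

\begin{lem}\label{key}
The $k$-core of $G[R]$ is empty.
\end{lem}
\begin{proof}
Suppose that the $k$-core $C$ is nonempty, so that $|C|\ge k+1$. For $v\in C$, put
\[
c_v=d_C(v)-k+1,\qquad r_v=d_{R\setminus C}(v),\qquad
g_v=c_vx_v-\tfrac12\varepsilon_vx_v-r_v(1-x_v).
\]
Clearly $g_v\le c_v$. As $G[R]$ is $P_{2k+1}$-free, Lemma~\ref{dirac} gives $d_C(v)<2k$, and so $1\le c_v\le k$. By~\eqref{hyp}, \eqref{id} and Lemmas~\ref{peel} and~\ref{sigma},
\[
\binom k2\ge\sigma-\eta_{k-1}(R)\ge e(C)-g(C).
\]
We reach a contradiction by proving that
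\begin{equation}\label{goal}
g(C)<e(C)-\binom k2 .
\end{equation}
Observe that $c(C)=2e(C)-(k-1)|C|$ and that $c_v\le|C|-k$ for each $v\in C$. Hence, for every $Y\subseteq C$ with $|Y|\le k-1$,
\begin{equation}\label{small}
c(Y)+\frac12c(C\setminus Y)=\frac{c(C)+c(Y)}2\le e(C)-\binom k2 .
\end{equation}

{\bf Case 1.} $|T|>8k$.

Let $Y=\{v\in C:\varepsilon_v\le2k\}$. Any three vertices of $Y$, distinct or not, have at least $|T|-6k>2k$ common neighbors. Lemma~\ref{fan}, applied to $z\in Y$ and $U=N_Y(z)$, shows that $d_Y(z)\le k-1$ for all $z\in Y$. In particular $Y\ne C$. For $v\in C\setminus Y$ we have $\varepsilon_v/2>k\ge c_v$ and $x_v>0$, so $g_v<0$. Thus $g(C)<c(Y)$.

If $|Y|\le k-1$, then~\eqref{goal} follows from~\eqref{small}. If $|Y|\ge k$, it follows from
\[
c(Y)\le e(C)+e(Y)-(k-1)|Y|\le e(C)-\frac{k-1}2|Y|\le e(C)-\binom k2 .
\]

{\bf Case 2.} $|T|\le8k$.

Let $Y=\{v\in C:g_v\ge c_v/2\}$. For $v\in Y$ we have
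\[
0\le\tfrac12\varepsilon_vx_v+r_v(1-x_v)\le c_v\big(x_v-\tfrac12\big)\le\tfrac12kx_v ,
\]
so $x_v\ge\frac12$, $\varepsilon_v\le k$ and $r_v(1-x_v)\le\frac k2$. The degree of $v$ is at least $\lambda x_v>15k$, while $d_S(v)\le|T|+\varepsilon_v\le9k$ and $d_C(v)<2k$. Hence $r_v>4k$, which forces $x_v>\frac78$. Consequently,
\[
x(N_R(v))\ge\lambda x_v-d_S(v)>\frac78\lambda-9k>\frac\lambda2+k .
\]
Since $x(R)=\lambda$, all $v,v'\in Y$ satisfy
\[
|R\cap N(v)\cap N(v')|\ge x(N_R(v))+x(N_R(v'))-\lambda>2k .
\]
Lemma~\ref{fan} with $z=u^*$ now gives $|Y|\le k-1$. In particular $Y\ne C$, so $g(C)<c(Y)+\frac12c(C\setminus Y)$ by the definition of $Y$. Again~\eqref{goal} follows from~\eqref{small}.
\end{proof}

\section{\normalsize Proofs of Theorem~\ref{main}, Corollaries~\ref{cor1} and~\ref{cor2}}\label{s4}

\begin{proof}[\bf Proof of Theorem~\ref{main}]
If $m=\binom k2+kt$ for an integer $t$, then $\rho^2-(k-1)\rho=kt$. So the vector with entries $1$ on $K_k$ and $k/\rho$ elsewhere is a positive eigenvector of $K_k\vee tK_1$ for $\rho$, and $\lambda(K_k\vee tK_1)=\rho$. It therefore suffices to show that the graph $G$ fixed in Section~\ref{s2}, which has $\lambda\ge\rho$, is of this form.

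Let $j$ be the largest integer for which the $j$-core $L$ of $G[R]$ is nonempty. Then $|L|>j$, and $0\le j\le k-1$ by Lemma~\ref{key}. Every nonempty subset of $L$ induces a graph with a vertex of degree at most $j$. Deleting such vertices until $j$ vertices remain gives $e(L)\le j(|L|-j)+\binom j2=j|L|-\binom{j+1}2$. Since $d_L(v)\ge j$ and $x_v\le1$ on $L$, Lemma~\ref{peel} yields
\begin{equation}\label{chain}
\eta_j(R)\le\eta_j(L)\le\sum_{v\in L}(d_L(v)-j)-e(L)=e(L)-j|L|\le-\binom{j+1}2 .
\end{equation}
Combining this with~\eqref{hyp} and~\eqref{id}, we obtain
\[
\binom k2\ge(k-1-j)\lambda+\sigma-\eta_j(R)\ge\binom k2+\sigma+\sum_{i=j+1}^{k-1}(\lambda-i).
\]
As $\lambda>k$, this forces $j=k-1$, $\sigma=0$, and equality throughout~\eqref{chain}. We draw two conclusions.

\begin{itemize}
\item[(a)] \emph{Every $w\notin N(u^*)$ has $x_w=1$ and $N(w)=N(u^*)$.} Indeed, $\sigma=0$ gives $N(w)\subseteq R$. It also gives $x_w=1$, because $w$ is not isolated. So $x(N(w))=\lambda=x(R)$, and $x$ is positive on $R$.
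\item[(b)] \emph{$G[R]$ has minimum degree $k-1$ and size $(k-1)|R|-\binom k2$, and $x_v=1$ for every $v$ in the set $K=\{v\in R:d_R(v)\ge k\}$.} Indeed, equality in the first step of~\eqref{chain} gives $L=R$ by Lemma~\ref{peel}, and the $k$-core is empty. The other two claims are the equality conditions of the remaining steps.
\end{itemize}

Choose $y\in R$ with $d_R(y)=k-1$, and let $v\in K$. Since $u^*$ was an arbitrary vertex with entry $1$, statement (a) also holds with $v$ in place of $u^*$. As $d_R(y)\ne d_R(v)$, we have $N(y)\ne N(v)$, so $y$ is adjacent to $v$. Hence $|K|\le d_R(y)=k-1$. On the other hand, (b) gives
\[
\sum_{v\in K}(d_R(v)-k+1)=2e(R)-(k-1)|R|=(k-1)(|R|-k).
\]
Each summand is at most $|R|-k$, and $|R|\ge\lambda>k$. Thus $|K|=k-1$, and each vertex of $K$ is adjacent to all other vertices of $R$. The vertices of $R\setminus K$ have degree $k-1$ in $G[R]$, so they form an independent set.

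Finally, $K\ne\emptyset$ because $k\ge2$. For $v\in K$, statement (a) gives $\lambda=\lambda x_v=x(R)-1+|S|$, so $S=\{u^*\}$. Therefore $G\cong K_k\vee tK_1$, and counting edges gives $t=\frac mk-\frac{k-1}2$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor1}]
Since $F_{k,3}\subseteq F_{2k+1}\subseteq F_{2k+2}$, Theorem~\ref{main} applies to $G$. The graph $K_k\vee tK_1$ has a vertex cover with $k$ vertices and $F_{k,3}$ has none. So $K_k\vee tK_1$ contains neither $F_{k,3}$ nor $F_{2k+1}$.
\end{proof}

\begin{proof}[\bf Proof of Corollary~\ref{cor2}]
Deleting a vertex of degree three from $\theta_{1,p,q}$ leaves a path on $p+q-1\le2k+1$ vertices. Hence $\theta_{1,p,q}\subseteq F_{2k+2}$, and Theorem~\ref{main} applies to $G$. Moreover, $\theta_{1,p,q}$ contains $C_{p+q}$, which has no vertex cover with $k$ vertices. So $K_k\vee tK_1$ is $\theta_{1,p,q}$-free.
\end{proof}

\section{\normalsize Concluding remarks}\label{s5}
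We have proved the theorem of Li, Zhao and Zou for all $m\ge900k^2$. The constant $900$ was chosen to keep the arithmetic in Lemma~\ref{key} short, but the order $k^2$ cannot be lowered. Indeed, $K_{2k+1}$ is $F_{2k+2}$-free and has $m=2k^2+k$ edges, while
\[
\frac{k-1+\sqrt{4m-k^2+1}}2=\frac{k-1+\sqrt{7k^2+4k+1}}2<2k=\lambda(K_{2k+1}).
\]
Let $m_0(k)$ be the least integer such that the conclusion of Theorem~\ref{main} holds for all $m\ge m_0(k)$. Then $2k^2+k<m_0(k)\le900k^2$, which leaves the following question.

\begin{pb}
Does $m_0(k)/k^2$ converge as $k\to\infty$, and if so, what is its limit?
\end{pb}

\end{document}
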